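\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Quasilinear waves outside arbitrary obstacles]
{The lifespan of 3-dimensional quasilinear waves outside arbitrary obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article studies small solutions of $\Box u=Q(u,u',u'')$ outside a smooth obstacle, with no hypothesis on trapping. Helms and Metcalfe extended Lindblad's lifespan bound $c/\eps^2$ to obstacles with exponential decay of local energy. We prove a bound for every obstacle in terms of the growth of the cutoff resolvent. It is $c/\eps^2$ when the growth is polynomial, and it is always at least $c\eps^{-1}(\log 1/\eps)^{N-7}$ for data that are small in $H^N$. For a class of equations containing $\Box u=u^2$, we obtain $c/\eps^2$ outside every obstacle. For general $Q$ this is false: we construct an obstacle and a scalar equation with solutions that blow up by time $\eps^{-1-o(1)}$.
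\end{abstract}

\maketitle

\section{Introduction}
In this article, we determine the best power of the size $\eps$ of the data in a lifespan bound for quadratic quasilinear wave equations that is valid outside every smooth obstacle in $\R^3$. Helms and Metcalfe \cite{HM} proved the bound $c/\eps^2$ under the assumption that local energy decays exponentially. We extend their theorem to a bound for all obstacles, and we show that the best general power is $\eps^{-1}$. We also show that for $\Box u=u^2$, the equation which makes $c/\eps^2$ sharp, the geometric assumption can be dropped at no cost.

We begin with the setting. Let $\K\subset\{|x|<R_0\}$ be a compact obstacle with smooth boundary and connected complement $\Omega$, and put $\Omega_\rho=\Omega\cap\{|x|<\rho\}$. We consider
\begin{equation}\label{main}
\begin{cases}
\Box u=Q(u,u',u''),\quad (t,x)\in\R_+\times\Omega,\\
u|_{\partial\Omega}=0,\qquad u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g,
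\end{cases}
\end{equation}
where $\Box=\partial_t^2-\Delta$, $u'=\partial u=(\partial_tu,\nabla u)$, and
\[Q=A(u,u')+B^{\alpha\beta}(u,u')\partial_\alpha\partial_\beta u.\]
The functions $A$ and $B^{\alpha\beta}$ are smooth and vanish at the origin to second and first order respectively.

We call $f,g\in C^\infty(\overline\Omega)$ \emph{admissible} if they have bounded support and are compatible to infinite order. The latter means that all the derivatives $\partial_t^ju(0,\cdot)$, computed from the equation, vanish on $\partial\Omega$. Let $Z$ denote the vector fields $\partial_j$ and $x_i\partial_j-x_j\partial_i$, $1\le i,j\le3$, and let $Z^{\le k}h$ be the collection of the $Z^\alpha h$ with $|\alpha|\le k$. The data are measured by
\[\|(f,g)\|_N=\|f\|_{H^N}+\|g\|_{H^{N-1}}+\|Z^{\le4}f\|_{H^1}+\|\la x\ra Z^{\le4}g\|_2 .\]
For $N\ge5$ and data supported in a fixed ball, this is equivalent to the $H^N\times H^{N-1}$ norm. The constants in our existence theorems do not depend on the support.

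The geometry enters through the Dirichlet resolvent $R(\lambda)=(-\Delta-\lambda^2)^{-1}$, $\im\lambda>0$. We shall use two classical facts, for which see \cite{LP} and \cite[Chapter 4]{DyZw}. The Dirichlet Laplacian has purely absolutely continuous spectrum. For each $\rho$, the operator $R(\lambda):L^2(\Omega_\rho)\to L^2(\Omega_\rho)$ continues holomorphically to a neighborhood of $\{\im\lambda\ge0\}$. With $\chi$ the indicator function of $\Omega_{5R_0}$, we set
\[m(\lambda)=\lambda\|\chi R(\lambda)\chi\|_{L^2\to L^2},\qquad
K_\ell(T)=1+\sup_{\lambda\ge1}\lambda^{-2\ell}\min\{T,m(\lambda)\}.\]

The function $m$ is bounded for nontrapping obstacles. The hypothesis of \cite{HM} is that, with $R_0=1$, linear Dirichlet waves with data supported in $\{|x|<10\}$ satisfy
\begin{equation}\label{decay}
\|u'(t)\|_{L^2(\Omega_{10})}\lesssim e^{-at}\|u'(0)\|_{H^1}
\end{equation}
for some $a>0$. It holds for Ikawa's obstacles \cite{Ikawa}, and it implies $m(\lambda)\lesssim\lambda$; see Remark \ref{remHM}. The bound $m(\lambda)\lesssim\lambda^2$ is proved in \cite{CSGS} for a class of obstacles with parallel flat faces. For every obstacle, Burq \cite[Theorem 2]{Burq} showed that
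\begin{equation}\label{burq}
m(\lambda)\le Ce^{C\lambda},\qquad\lambda\ge1.
\end{equation}
By treating $\lambda\le(\log T)/2C$ and $\lambda>(\log T)/2C$ separately, we deduce
\begin{equation}\label{Kbound}
K_\ell(T)\lesssim T(\log(2+T))^{-2\ell},\qquad T\ge1.
\end{equation}

Our first theorem applies to every $\K$ and every $Q$.

\begin{theorem}\label{thm1}
Let $\ell\ge1$ be an integer and $N=\ell+7$. There is $c=c(\K,Q,\ell)>0$ such that, if $f,g$ are admissible, $\|(f,g)\|_N\le\eps$, $T\ge1$, and
\[\eps^2\,T\,K_\ell(T)\le c,\]
then \eqref{main} has a unique solution $u\in C^\infty([0,T]\times\overline\Omega)$. In particular, for small $\eps$ and some $c'>0$, one may take
\begin{enumerate}
\item[(a)] $T=c'/\eps^2$ if $m(\lambda)\lesssim\lambda^{2\ell}$ for $\lambda\ge1$;
\item[(b)] $T=c'\eps^{-1}(\log1/\eps)^{\ell}$ for an arbitrary obstacle.
\end{enumerate}
\end{theorem}

Part (a) contains the theorem of \cite{HM}, with $8$ derivatives in place of more than $100$ and with constants independent of the support. Helms and Metcalfe remarked that fast polynomial decay would suffice for their proof and that weighted data could likely be allowed. The main new feature of Theorem \ref{thm1} is that it assumes no decay at all.

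For some equations, trapping has no effect on the order of the lifespan. Write $Q_0(u,v)=\partial_tu\,\partial_tv-\nabla u\cdot\nabla v$.

\begin{theorem}\label{thm2}
Let $\K$ be arbitrary, and let $Q=F(u)+G(u)Q_0(u,u)$ with $F,G$ smooth and $F(0)=F'(0)=0$. There is $c>0$ such that, for small $\eps$ and admissible data with $\|(f,g)\|_8\le\eps$, the problem \eqref{main} has a unique smooth solution for $0\le t\le c/\eps^2$.
\end{theorem}

For $Q=u^2$ this is sharp, by the upper bound of Zhou and Han \cite{ZH}. It is natural to ask whether the same bound holds for all $\K$ and all $Q$. It does not. Writing $z=x_3$, consider the two scalar equations
\begin{gather}
\Box w=w_tw_z,\label{weq}\\
(1+u_z)^2\Box u=(1+u_z)\bigl(u_tu_z+2Q_0(u,u_z)\bigr)-Q_0(u,u)u_{zz}.\label{ueq}
\end{gather}
Both have the form \eqref{main}.

\begin{theorem}\label{thm3}
There is a smooth obstacle with the following property. For every $n\ge3$ there are $0<\eps<1/n$ and, for each of \eqref{weq} and \eqref{ueq}, admissible data supported in $\{|x|<5\}$ with $\|f\|_{H^n}+\|g\|_{H^{n-1}}\le\eps$, such that:
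\begin{enumerate}
\item[(a)] the solution of \eqref{weq} satisfies $\|w'(t)\|_\infty\ge n$ at $t=\eps^{-1-1/n}$;
\item[(b)] the solution of \eqref{ueq} blows up at a time $T_*<\eps^{-1-1/n}$, with $\|u'(t)\|_\infty\to\infty$ as $t\uparrow T_*$.
\end{enumerate}
\end{theorem}

Thus the power of $\eps$ in Theorem \ref{thm1}(b) cannot be improved, however many derivatives of the data are small. We do not determine the exact size of the subpolynomial factor, and we do not claim blow-up for \eqref{weq} itself. Equation \eqref{ueq} contains cubic terms. A purely quadratic semilinear system with the same blow-up is given in Remark \ref{remsys}.

Without a boundary, the bound $c/\eps^2$ is due to Lindblad \cite{Lindblad}, and small solutions of \eqref{weq} and \eqref{ueq} exist for a time $\exp(c/\eps)$ \cite{JK}. Du and Zhou \cite{DZ} obtained $c/\eps^2$ outside star-shaped obstacles. Other lifespan bounds in exterior domains, such as \cite{KSS, KK} in three dimensions, \cite{DMSZ, HM2, ZZ} in four, and \cite{DHY} in two, also restrict the geometry. Metcalfe and Sogge \cite{MS3} doubted that their global existence theorem could survive elliptic trapping. A numerical study of nonlinear waves under stable trapping can be found in \cite{BCPS}.

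Our existence proofs use the weighted $L^2_tL^2_x$ method of \cite{KSS} in the form developed in \cite{DZ, DMSZ}. They need neither the scaling vector field nor pointwise decay in time. The reason is that an $L^2_tL^\infty_x$ bound of size $\eps$ closes the energy estimates up to time $c/\eps^2$. Kato's smoothing argument \cite{Kato} supplies such a bound with a loss of $K_\ell(T)^{1/2}$. For Theorem \ref{thm2}, we replace it by a lossless estimate on a distant annulus. This is a time-dependent relative of the resolvent bounds of Burq \cite{Burq2} and Cardoso and Vodev \cite{CV}.

For Theorem \ref{thm3}, we trap a standing wave of size $\delta$ between two nearly parallel walls. We tune the walls so that it amplifies a bouncing pulse of much higher frequency at the rate $\delta/2$. A modified energy shows that nothing grows appreciably faster, so the pulse can be followed until its gradient is large. Several ingredients have precedents: bouncing ball quasimodes \cite{BB}, growth caused by time-periodic coefficients \cite{CPR}, the passage from a fastest growing linear solution to nonlinear instability \cite{Grenier}, and the conversion of growth into blow-up by a change of unknown \cite{NY}.

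Section 2 contains the energy estimates and Section 3 the weighted Sobolev estimates. The three theorems are proved in Sections 4, 5 and 6.

\section{Energy estimates}
In Sections 2--5 we rescale so that $R_0=1$. Space-time norms are taken over $0\le t\le T'$, where $T'\le T$ and $T\ge1$. Implicit constants are independent of $T'$, $T$ and $\eps$. We set
\[\|v\|_X=\|v\|_{L^\infty L^2}+\sup_{R\ge1}R^{-1/2}\|v\|_{L^2L^2(|x|<R)}.\]
Using the first term on $|x|>T$ and the second on the remaining dyadic shells, we get
\begin{equation}\label{kss}
\|\la x\ra^{-1}v\|_{L^2L^2}
+\frac{\|\la x\ra^{-1/2}v\|_{L^2L^2}}{(\log(2+T))^{1/2}}
+\frac{\|\la x\ra^{-1/4}v\|_{L^2L^2}}{T^{1/4}}\lesssim\|v\|_X.
\end{equation}

\subsection{Estimates on $\R_+\times\R^3$}
The two lemmas here are variants of known estimates; see \cite{Sterb, MS} for the first and \cite{DZ, DMSZ} for the second. In both, $v$ has bounded support, $G_2$ is supported in $\{|x|\le\rho\}$, and constants may depend on $\rho$. We write $\Box_B=\Box-B^{\alpha\beta}\partial_\alpha\partial_\beta$.

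\begin{lemma}\label{lemLE}
Suppose that $B=0$ for $|x|\le1$ and that $\|B\|_{L^\infty L^\infty}+\|(B,B')\|_{L^1L^\infty}$ is sufficiently small. If $\Box_Bv=G_1+G_2$, then
\[\|v'\|_X+\|v\|_{L^2L^2(|x|<\rho)}\lesssim\|v'(0)\|_2+\|G_1\|_{L^1L^2}+\|G_2\|_{L^2L^2}.\]
\end{lemma}

\begin{proof}
Multiply the equation by $Cv_t+(r\partial_rv+v)/(r+R)$, where $r=|x|$, $R\ge1$, and $C$ is a large constant, and integrate by parts. By Hardy's inequality, the resulting energy is comparable to $\|v'(t)\|_2^2$. The operator $\Box$ produces a space-time density which is at least
\[\frac{R}{2(r+R)^2}|v'|^2+\frac{R}{r(r+R)^3}v^2.\]
The perturbation produces $O\bigl((|B|+|B'|)|v'|(|v'|+|v|/r)\bigr)$, whose integral is at most a small multiple of $\|v'\|_{L^\infty L^2}^2$. The forcing contributes at most a constant times $\|G_1\|_{L^1L^2}+\|G_2\|_{L^2L^2}$ times the left side of the claim. Take the supremum over $R$ and over the final time.
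\end{proof}

\begin{lemma}\label{lemL2}
If $\Box v=G_1+G_2$, then
\[\|v\|_X\lesssim\|v(0)\|_2+\||x|v_t(0)\|_2+\|G_1\|_{L^1\dot H^{-1}}+\|G_2\|_{L^2H^{-1}}.\]
\end{lemma}

\begin{proof}
Lemma \ref{lemLE} gives $\|e^{\pm it|D|}h\|_X\lesssim\|h\|_2$, and Hardy's inequality gives $\|h\|_{\dot H^{-1}}\lesssim\||x|h\|_2$. With Duhamel's formula, these handle the data and $G_1$.

Write $G_2=G^0+\sum_j\partial_jG^j$, where the $G^i$ are supported in $\{|x|\le\rho+1\}$ and $\|G^i\|_{L^2L^2}\lesssim\|G_2\|_{L^2H^{-1}}$. Lemma \ref{lemLE} handles $\partial_jG^j$. By Kirchhoff's formula and the Schwarz inequality, the contribution $v_0$ of $G^0$ satisfies
\[|v_0(t,x)|^2\lesssim\int_{|x-y|\le t}|G^0(t-|x-y|,y)|^2\,|x-y|^{-2}\,dy.\]
Integrating in polar coordinates centered at $y$ gives $\|v_0\|_X\lesssim\|G^0\|_{L^2L^2}$.
\end{proof}

\subsection{Localized energy estimates on $\R_+\times\Omega$}
Let $\Lambda$ be the square root of the Dirichlet Laplacian $-\Delta$. By Stone's formula, its spectral measure, multiplied on both sides by $\chi$, has the density
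\begin{equation}\label{stone}
\Pi(\lambda)=\tfrac2\pi\lambda\im\bigl(\chi R(\lambda)\chi\bigr).
\end{equation}
Thus $\|\Pi(\lambda)\|\le m(\lambda)$. Since $\chi R(\lambda)\chi$ is holomorphic and self-adjoint at $\lambda=0$, we also have $\|\Pi(\lambda)\|\lesssim\lambda^2$ for $0\le\lambda\le1$. We write $\hat G(\lambda)=\int e^{i\lambda t}G(t)\,dt$.

\begin{proposition}\label{propLoc}
Let $v$ be real and smooth with bounded support, $v|_{\partial\Omega}=0$, and $\Box v=G$. Then
\[\|v\|_{L^2L^2(\Omega_5)}\lesssim K_\ell(T)^{1/2}\sum_{j\le\ell-1}\Bigl(\|\partial_t^jv'(0)\|_2+\|\partial_t^jG\|_{L^1L^2}+\|\partial_t^jG\|_{L^2L^2}\Bigr).\]
\end{proposition}

\begin{proof}
The operator $\chi\Lambda^{-1}$ is bounded, by Hardy's inequality. Put $\varphi(\lambda)=\lambda^{-1}(1+\lambda)^{1-\ell}$. We claim that
\begin{equation}\label{smooth}
\|\chi e^{it\Lambda}\varphi(\Lambda)h\|_{L^2L^2}\lesssim K_\ell(T)^{1/2}\|h\|_2.
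\end{equation}
On the set $\Sigma=\{\lambda\ge1:m(\lambda)>T\}$ we have $T\varphi^2\le K_\ell(T)$, so unitarity suffices for this part of the spectrum. Let $\varphi_1=\varphi1_{\Sigma^c}$. Then $\varphi_1^2\|\Pi\|\lesssim K_\ell(T)$, and
\[\Bigl\|\int e^{-it\Lambda}\varphi_1(\Lambda)\chi H(t)\,dt\Bigr\|_2^2
=\int_0^\infty\varphi_1^2\,\la\Pi(\lambda)\hat H(-\lambda),\hat H(-\lambda)\ra\,d\lambda
\lesssim K_\ell(T)\|H\|_{L^2L^2}^2.\]
Duality now gives \eqref{smooth}.

The function $y=v_t+i\Lambda v$ satisfies $y_t-i\Lambda y=G$. Hence $(1+\Lambda)y=(1-i\partial_t)y+iG$, and by iteration
\[y=(1+\Lambda)^{1-\ell}(1-i\partial_t)^{\ell-1}y+i\sum_{j\le\ell-2}(1+\Lambda)^{-j-1}(1-i\partial_t)^jG.\]
Insert this in $\chi v=\im(\chi\Lambda^{-1}y)$. The sum is controlled by the $L^2L^2$ norms. For the first term, apply Duhamel's formula to $(1-i\partial_t)^{\ell-1}y$ and use \eqref{smooth}.
\end{proof}

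Far from the obstacle there is no loss, provided that the final energy is known.

\begin{proposition}\label{propFar}
There is $\rho=\rho(\K)>10$ with the following property. Let $w$ be a real, finite energy Dirichlet solution of $\Box w=G$, with $G$ and the data supported in $\{|x|\le2\}$. Then
\[\|w\|_{L^2H^1(\rho-1<|x|<\rho+2)}\lesssim\|w'(0)\|_2+\|w'(T')\|_2+\|G\|_{L^2L^2}.\]
\end{proposition}

\begin{proof}
Extend $w$ outside $[0,T']$ as a solution of the homogeneous problem, and multiply it by a function of $t$ which is $0$ for $t\le-1$ and $1$ for $t\ge0$. The new forcing term, still called $G$, is supported in $[-1,T']\times\{|x|\le3\}$. Its $L^2L^2$ norm has increased by $O(\|w'(0)\|_2)$. On bounded subsets of $\Omega$, the tempered distribution $\hat w$ is the continuous function $R(\lambda)\hat G(\lambda)$.

For $\lambda>0$ and $r>3$, expand in spherical harmonics:
\[r\,\hat w(\lambda,r\omega)=\sum_{l\ge0}y_l(\lambda r)\,Y_l(\lambda,\omega).\]
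Here $Y_l$ has degree $l$, and $y_l$ solves $y''=(l(l+1)s^{-2}-1)y$ with $y_l(s)\sim e^{is}$ at infinity. Green's formula gives $\im\la R(\lambda)\hat G,\hat G\ra=\lambda\sum_l\|Y_l\|^2$. Therefore, by \eqref{stone},
\begin{equation}\label{flux}
\|w'(T')\|_2^2=\Bigl\|\int e^{it\Lambda}G(t)\,dt\Bigr\|_2^2=\frac2\pi\int_0^\infty\lambda^2\sum_l\|Y_l\|_{L^2(\mathbb S^2)}^2\,d\lambda.
\end{equation}

With $\nu=l+\frac12$, we have $|y_l(s)|^2=\frac{\pi s}2|H^{(1)}_\nu(s)|^2$. By \cite[\S13.74]{Watson}, this function is nonincreasing, and it is at most $(1-\nu^2/s^2)^{-1/2}$ for $s>\nu$. Let $\lambda\ge1$ and $r\ge\rho_1>16$. If $\nu\le\lambda\rho_1/2$, then $|y_l(\lambda r)|\le2$. If $\nu>\lambda\rho_1/2$, then on $[1,\lambda\rho_1/4]$
\[|y_l|''\ge\bigl(l(l+1)s^{-2}-1\bigr)|y_l|\ge|y_l|,\qquad|y_l|'\le0.\]
Comparison with the hyperbolic cosine gives
\[|y_l(\lambda r)|\le|y_l(\lambda\rho_1/4)|\le2e^{-\lambda(\rho_1/4-4)}|y_l(\lambda r_0)|,\qquad3\le r_0\le4.\]
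By \eqref{burq}, $\lambda\|\hat w\|_{L^2(\Omega_4)}\le Ce^{C\lambda}\|\hat G\|_2$. So if $\rho_1/4-4\ge C$, then
\[\la\lambda\ra^2\|\hat w\|_{L^2(\rho_1<|x|<\rho_1+5)}^2\lesssim\lambda^2\sum_l\|Y_l\|^2+\|\hat G\|_2^2.\]
This also holds for $\lambda\le1$, where the cutoff resolvent is bounded. Since $(\Delta+\lambda^2)\hat w=0$ on the annulus, the left side controls the squared $H^1$ norm on a smaller annulus. Take $\rho=\rho_1+2$, integrate in $\lambda$, and use \eqref{flux} and Plancherel's theorem.
\end{proof}

\begin{remark}\label{remHM}
Assume \eqref{decay}. Taking the Fourier transform of $\partial_tu$ for the data $(0,h)$ gives $\lambda\|\chi R(\lambda)h\|_2\lesssim\|h\|_{H^1}$ for $h\in H_0^1(\Omega_{10})$. Given $g\in L^2(\Omega_5)$ and $\lambda\ge1$, put $y=\beta(\lambda^2-\Delta)^{-1}g$, where $\beta\in C_0^\infty(|x|<10)$ equals $1$ on $\{|x|\le5\}$. Then $h=g+(\Delta+\lambda^2)y$ lies in $H_0^1(\Omega_{10})$, and $\|h\|_{H^1}\lesssim\lambda\|g\|_2$. Since $R(\lambda)g=y+R(\lambda)h$, we get $m(\lambda)\lesssim\lambda$. So Theorem \ref{thm1}(a) applies with $\ell=1$.
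\end{remark}

\section{Weighted Sobolev estimates}
The only decay that we need is in $|x|$. The next lemma collects standard estimates; compare \cite{KSS, DZ}.

\begin{lemma}
On $\Omega$, and on $\{|x|>\rho\}$ for $\rho\ge1$,
\begin{equation}\label{sob}
\|h\|_\infty\lesssim\|\la x\ra^{-1}Z^{\le2}h\|_2,\qquad\|h^2\|_2\lesssim\|\la x\ra^{-1/2}Z^{\le1}h\|_2^2.
\end{equation}
If $h$ is supported in $\{|x|\ge\rho\}$ and $|h|\le|h_1||h_2|$, then
\begin{equation}\label{dual}
\|h\|_{\dot H^{-1}(\R^3)}\lesssim\|\la x\ra^{-1/4}Z^{\le1}h_1\|_{L^2(|x|>\rho)}\|\la x\ra^{-1/4}h_2\|_{L^2(|x|>\rho)}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{sob}, apply $H^2\subset L^\infty$ and $H^1\subset L^4$ on $\Omega_2$ and on the cylinders $[R,R+1]\times\mathbb S^2$, and restore the factor $r^2$ in the volume element.

The trace theorem and scaling give $r^{1/2}\|\phi(r\,\cdot)\|_{L^4(\mathbb S^2)}\lesssim\|\nabla\phi\|_2$. By duality,
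\[\|h\|_{\dot H^{-1}}\lesssim\int r^{-1/2}\|h(r\,\cdot)\|_{L^{4/3}(\mathbb S^2)}\,r^2dr.\]
H\"older's inequality and $H^1(\mathbb S^2)\subset L^4(\mathbb S^2)$ then give \eqref{dual}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
We use the standard local theory, as in \cite[\S9]{KSS2}. Small admissible data have a unique smooth local solution. It has bounded support on bounded time intervals, and it can be continued as long as $(u,u_t)$ stays small in $H^N\times H^{N-1}$. So it suffices to prove a priori bounds on $[0,T']$.

Put $U=(u,u')$. After solving the equation for $u_{tt}$, we may assume that
\[Q=A(U)+B^{j\alpha}(U)\partial_j\partial_\alpha u,\qquad1\le j\le3.\]
Let $K=K_\ell(T)$ and
\[E=\sum_{|\alpha|\le N-1}\|\partial^\alpha u'\|_{L^\infty L^2},\quad
L=\sum_{|\alpha|\le5}\|\partial^\alpha u\|_{L^2L^2(\Omega_4)},\quad
Y=\|Z^{\le4}U\|_X,\]
and set $S=E+K^{-1/2}Y$. We shall show that, as long as $(TK)^{1/2}S$ is below a small constant,
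\begin{equation}\label{boot}
S\lesssim\eps+(TK)^{1/2}S^2.
\end{equation}
Since $S\lesssim\eps$ when $T'=0$, a continuity argument then gives $S\lesssim\eps$ if $\eps^2TK$ is small. In particular $E+Y$ stays small, and the theorem follows. Part (b) is a consequence of \eqref{Kbound}.

Let $b(t)=\|Z^{\le2}U(t)\|_\infty$. By \eqref{sob} and \eqref{kss},
\begin{equation}\label{b}
\|b\|_{L^\infty}\lesssim Y,\qquad\|b\|_{L^1}\le T^{1/2}\|b\|_{L^2}\lesssim T^{1/2}Y.
\end{equation}
Both quantities are small. The equation also gives $\|\partial U(t)\|_\infty\lesssim b(t)$.

\medskip\noindent\textbf{\emph{Bound for $E$:}}
We first claim that at each time
\begin{equation}\label{tame}
\sum_{|\alpha|\le N-2}\|\partial^\alpha Q\|_2+\sum_{j\le N-1}\|\Box_B\partial_t^ju\|_2\lesssim q:=bE+\|u^2\|_2.
\end{equation}
The vector $U$ solves a system $\partial_tU=M^j(U)\partial_jU+M^0(U)U$ with smooth coefficients, which we use to eliminate time derivatives. Each function on the left of \eqref{tame} then becomes a sum of terms
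\[c(U)\prod_{i=1}^p\nabla^{k_i}U,\qquad p\ge2,\quad k_i\le N-1,\quad\sum k_i\le N.\]
If no $k_i$ is positive, the term is $O(b|u'|+u^2)$. If exactly one is positive, its $L^2$ norm is $O(bE)$. If at least two are positive, the corresponding factors are derivatives of $\nabla U$ of total order at most $N-2$. The Gagliardo--Nirenberg inequalities on $\Omega$ then bound the norm by $C\|\nabla U\|_\infty\|\nabla U\|_{H^{N-2}}\lesssim bE$. This proves \eqref{tame}.

By \eqref{b}, \eqref{sob} and \eqref{kss},
\[\|q\|_{L^1}+\|q\|_{L^\infty}\lesssim D:=\eps+T^{1/2}EY+\log(2+T)\,Y^2.\]
The functions $\partial_t^ju$ vanish on $\partial\Omega$. So the energy inequality for $\Box_B$ and \eqref{b} give $\|\partial_t^ju'\|_{L^\infty L^2}\lesssim D$ for $j\le N-1$. Elliptic regularity \cite[Lemma 2.3]{MS3} bounds $E$ by these norms and by $\|\partial^\alpha Q\|_{L^\infty L^2}$, $|\alpha|\le N-2$. Hence $E\lesssim D$.

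\medskip\noindent\textbf{\emph{Bound for $L$:}}
Local elliptic regularity gives
\[L\lesssim\sum_{j\le6}\|\partial_t^ju\|_{L^2L^2(\Omega_5)}+\sum_{|\alpha|\le4}\|\partial^\alpha Q\|_{L^2L^2}.\]
We apply Proposition \ref{propLoc} to $\partial_t^ju$, $j\le6$. This requires $\ell+5=N-2$ derivatives of $Q$, which \eqref{tame} provides. Hence $L\lesssim K^{1/2}D$.

\medskip\noindent\textbf{\emph{Bound for $Y$:}}
The region $\Omega_4$ contributes $O(E+L)$. Let $\beta$ be smooth, with $\beta=0$ for $|x|\le2$ and $\beta=1$ for $|x|\ge3$. For $|\gamma|\le4$, the function $v=\beta Z^\gamma u$ solves
\[\Box_Bv=G_1+G_2,\quad G_1=\beta\bigl(Z^\gamma Q-B^{j\alpha}\partial_j\partial_\alpha Z^\gamma u\bigr),\quad G_2=[\Box_B,\beta]Z^\gamma u\]
on $\R^3$, where $B$ may be cut off in $\{|x|<2\}$. The term $G_2$ is supported in $\{|x|\le3\}$, and $\|G_2\|_{L^2L^2}\lesssim L$. Each term of $G_1$ contains at least two factors $Z^{\gamma_i}U$, with $|\gamma_i|\le4$ and $\sum|\gamma_i|\le5$. Therefore $|G_1|\lesssim|Z^{\le2}U||Z^{\le4}U|$. Lemma \ref{lemLE} and \eqref{b} give
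\[\|v'\|_X\lesssim\eps+L+T^{1/2}Y^2.\]

To bound $v$ itself, we put the top order term in divergence form, as in \cite{Lindblad, HM}:
\[\Box v=\partial_j(B^{j\alpha}\partial_\alpha v)+\bigl(G_1-(\partial_jB^{j\alpha})\partial_\alpha v\bigr)+G_2.\]
The first term is $O(T^{1/2}Y^2)$ in $L^1\dot H^{-1}$ by \eqref{b}. So is the second, by \eqref{dual} and \eqref{kss}. Lemma \ref{lemL2} gives the same bound for $\|v\|_X$ as for $\|v'\|_X$. Hence
\[Y\lesssim K^{1/2}D+T^{1/2}Y^2.\]

\medskip\noindent\textbf{\emph{Conclusion:}}
These bounds give
\[S\lesssim\eps+\bigl((TK)^{1/2}+K\log(2+T)\bigr)S^2.\]
By \eqref{Kbound}, $K\log(2+T)\lesssim(TK)^{1/2}$. This proves \eqref{boot}.\qed

\section{Proof of Theorem \ref{thm2}}
Let $\Phi''+G\Phi'=0$ with $\Phi(0)=0$ and $\Phi'(0)=1$. For small $u$, the substitution $w=\Phi(u)$ turns the equation into
\[\Box w=H(w),\qquad H(0)=H'(0)=0,\]
with $H$ smooth on an interval $|w|\le\delta_0$. A smooth solution continues as long as $\|w\|_\infty\le\delta_0/2$. We assume this bound on $[0,T']$, where $T'\le T=c/\eps^2$, and we improve it. Implicit constants do not depend on $c$.

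With $\rho$ as in Proposition \ref{propFar}, let
\[S=\|w'\|_{L^\infty L^2}+\|1_{|x|>\rho}Z^{\le1}w\|_X,\qquad D=\eps+S^{3/2}+T^{1/2}S^2.\]
Hardy's inequality gives $\|w(t)\|_{H^1}\lesssim S$.

\medskip\noindent\textbf{\emph{Bound for the energy:}}
Conservation of energy gives
\[\|w'(t)\|_2^2\lesssim\eps^2+\|w(t)\|_3^3\lesssim D^2.\]

\medskip\noindent\textbf{\emph{Bound on an annulus:}}
By Sobolev embedding, \eqref{sob} and \eqref{kss},
\[\|H(w)\|_{L^2L^2(\Omega_\rho)}+\|H(w)\|_{L^1L^2(|x|>\rho)}\lesssim T^{1/2}S^2.\]
Let $w_0$ solve the wave equation on $\R^3$ with the data and forcing term of $w$, extended by zero. Lemma \ref{lemLE} with $B=0$ gives
\[\|w_0'\|_X+\|w_0\|_{L^2L^2(|x|<\rho+2)}\lesssim D.\]
Take $\beta$ smooth, with $\beta=0$ for $|x|\le1$ and $\beta=1$ for $|x|\ge2$. Then $w_1=w-\beta w_0$ vanishes on $\partial\Omega$, and
\[\Box w_1=(1-\beta)H(w)-[\Box,\beta]w_0.\]
This forcing term and the data of $w_1$ are supported in $\{|x|\le2\}$. Moreover $\|\Box w_1\|_{L^2L^2}+\|w_1'\|_{L^\infty L^2}\lesssim D$. Proposition \ref{propFar} yields
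\begin{equation}\label{ann}
\|w\|_{L^2H^1(\rho-1<|x|<\rho+2)}\lesssim D.
\end{equation}

\medskip\noindent\textbf{\emph{Bound for $S$:}}
Now take $\beta=0$ for $|x|\le\rho$ and $\beta=1$ for $|x|\ge\rho+1$. For $|\gamma|\le1$,
\[\Box(\beta Z^\gamma w)=\beta Z^\gamma H(w)+[\Box,\beta]Z^\gamma w.\]
The commutator is $O(D)$ in $L^2H^{-1}$ by \eqref{ann}. Since $|Z^\gamma H(w)|\lesssim|w||Z^{\le1}w|$, the other term is $O(T^{1/2}S^2)$ in $L^1\dot H^{-1}$ by \eqref{dual} and \eqref{kss}. Lemma \ref{lemL2}, the energy bound and \eqref{ann} give $S\lesssim D$. By continuity, $S\lesssim\eps$ when $c$ and $\eps$ are small.

\medskip\noindent\textbf{\emph{Bound for $\|w\|_\infty$:}}
Higher norms may grow, and we control the growth by a modified energy of the kind used in \cite{PTV}. We have
\[\frac d{dt}\int\bigl(|w_t'|^2-H'(w)w_t^2\bigr)\,dx=-\int H''(w)w_t^3\,dx.\]
Let $J=\|w_t'\|_{L^\infty L^2}$. Since $\|w_t\|_3^3\le\|w_t\|_2^{3/2}\|w_t\|_6^{3/2}$, we get $J^2\lesssim\eps^2+T\eps^{3/2}J^{3/2}$. Therefore
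\[J\lesssim\eps+T^2\eps^3=\eps+c^2/\eps.\]
Elliptic regularity gives $\|w\|_{H^2}\lesssim J+\eps$, and so
\[\|w\|_\infty\lesssim\|w\|_{H^1}^{1/2}\|w\|_{H^2}^{1/2}\lesssim\eps+c.\]
For small $c$ and $\eps$ we obtain $\|w\|_\infty\le\delta_0/4$, which completes the proof.\qed

\section{Proof of Theorem \ref{thm3}}
Write $x=(x',z)$ with $x'\in\R^2$. We start from two solid cylinders of thickness $1$ with rounded edges, lying in $\{z\le0\}$ and $\{z\ge\pi\}$. Their faces contain the discs $\{|x'|\le1\}$ in the planes $z=0$ and $z=\pi$. Fix disjoint discs $D_n\subset\{|x'|<1/2\}$, $n\ge3$. We obtain $\K$ by replacing the face $z=\pi$ by
\begin{equation}\label{wall}
z=\pi-\sum_{n\ge3}h_n(x'),\qquad h_n\in C_0^\infty(D_n),\quad\|h_n\|_{C^n}\le2^{-n}.
\end{equation}
The sum converges in $C^\infty$. Hardy's inequality, the Sobolev inequalities, and elliptic regularity up to $H^3$ hold uniformly for all domains of this form. The argument for a given $n$ uses nothing else about the other $h_j$, so the $h_n$ can be chosen independently.

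Fix $n$, and translate $x'$ so that $D_n$ is centered at $0$. For a large $k\in4\mathbb Z$, set
\[\theta=k^{-1/(n+4)},\qquad\eta=\frac1{k\theta^2},\qquad\delta=\eta^p\ \text{ with }p=4(n+4)^2,\qquad\mu=\delta^{-6}.\]
Then $k^{-1}\le\eta\le k^{-1/2}$ and $\delta k^{n+4}\le\eta$. Choose $T\in2\pi\mathbb Z$ with
\[T=2(4n+10)\,\delta^{-1}\log\mu+O(1).\]
In this section, constants depend on $n$ but not on $k$.

\subsection{The standing wave}
The shape of the wall is determined by the following potential.

\begin{lemma}\label{lemV}
Given $J\ge2$, there are smooth radial functions $V$ and $V_+\ge0$ on $\R^2$, vanishing for $|y|\le1$ and equal to positive constants for large $|y|$, such that:
\begin{enumerate}
\item[(i)] the kernel of $-\Delta+V$ in $H^2$ is spanned by a radial $\psi$ with $0<\psi\le1$ and $\psi=1$ for $|y|\le1$;
\item[(ii)] $-\Delta+j^2V$ is injective on $H^2$ for $2\le j\le J$.
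\end{enumerate}
\end{lemma}

\begin{proof}
Take smooth radial functions $0\le V_\pm\le1$, where $V_-\not\equiv0$ is supported in $\{1<|y|<2\}$, $V_+=0$ for $|y|\le2$, and $V_+=1$ for $|y|\ge3$. Put $V=s_+V_+-s_-V_-$. Choose $s_->0$ so small that $-\Delta+V_+-s_-V_-$ is strictly positive and $J^2s_-$ is below the first positive Neumann eigenvalue of $\{|y|<2\}$.

For $s_+=0$ the bottom of the spectrum of $-\Delta+V$ is negative, because the dimension is two. So it equals $0$ for some $s_+\in(0,1)$. The essential spectrum is $[s_+,\infty)$, so $0$ is a simple eigenvalue with a positive radial eigenfunction $\psi$. The function $r\psi'$ vanishes at $0$ and at $\infty$. Its derivative $rV\psi$ is zero on $[0,1]$, nonpositive on $[1,2]$ and nonnegative afterwards. Hence $\psi$ is nonincreasing and is constant on $[0,1]$, which gives (i).

For $j\ge2$, the quadratic form of $-\Delta+j^2V$ takes the value $(1-j^2)\|\nabla\psi\|_2^2<0$ at $\psi$. If the operator had a kernel, the form would be nonpositive on a two-dimensional space. That space would contain a nonzero function with mean zero on $\{|y|<2\}$. For $j\le J$, the form is positive on such a function by the choice of $s_-$. This proves (ii).
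\end{proof}

These operators are self-adjoint and Fredholm. Since $V$ is a positive constant near infinity, an $H^2$ solution with a Schwartz right side is Schwartz.

\begin{proposition}\label{propW}
For large $k$ there is $h_n$ as in \eqref{wall}, vanishing for $|x'|\le\theta$, and there is a smooth function $W$ on
\[\R\times\{x'\in D_n,\ 0\le z\le\pi-h_n\}\]
with the following properties. It is radial and compactly supported in $x'\in D_n$, it vanishes on both walls, and
\begin{equation}\label{Wform}
\bigl|\partial^\alpha\bigl(W-\delta k^{-1}\psi(x'/\theta)\cos kt\,\sin kz\bigr)\bigr|\lesssim\eta\delta k^{|\alpha|-1},\qquad|\alpha|\le n+4.
\end{equation}
The error $\cR_0=\Box W-W_tW_z$ vanishes to infinite order on the walls, and $\|\cR_0\|_{C^2}\lesssim\mu^{-4n-20}$.
\end{proposition}

\begin{proof}
Let $M$ be large, depending only on $n$, and apply Lemma \ref{lemV} with $J=M+1$. Put $W=\delta k^{-1}P(\tau,y,\zeta)$, where $\tau=kt+\pi/2$, $y=x'/\theta$ and $\zeta=kz$. We first solve
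\begin{gather}
P_{\zeta\zeta}-P_{\tau\tau}=-k^{-1}\bigl(\eta\Delta_yP+\eta^pP_\tau P_\zeta\bigr),\qquad P|_{\zeta=0}=0,\label{Peq}\\
P=0\quad\text{at}\quad\zeta=k\pi-\tfrac\pi2\eta\,(V+\gamma V_+)(y)\label{Pbc}
\end{gather}
to finite order in $\eta$. Here \eqref{Peq} is \eqref{weq} in the new variables. We take
\[P=\sum_{m\ge0}\eta^mP_m,\qquad P_m=\sum_{j=1}^{m+1}P_m^j(y,\zeta)\sin j\tau,\qquad\gamma=\sum_{m\ge1}\eta^m\gamma_m.\]
The nonlinearity preserves oddness in $\tau$, so no term with $j=0$ arises. The coefficients may depend on $k$.

Let $G_0=0$, and for $m\ge1$ let
\[G_m=\Delta_yP_{m-1}+\sum_{i+i'=m-p}\partial_\tau P_i\,\partial_\zeta P_{i'}.\]
This is a sine polynomial in $\tau$ of degree at most $m$, with coefficients $G_m^j$. Then \eqref{Peq} holds to each order if
\begin{equation}\label{duh}
P_m^j=\psi_m^j(y)\sin j\zeta-\frac1{jk}\int_0^\zeta\sin j(\zeta-\zeta')\,G_m^j(y,\zeta')\,d\zeta',
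\end{equation}
whatever the functions $\psi_m^j$ are.

Expand \eqref{Pbc} about $\zeta=k\pi$ and consider the coefficient of $\eta^{m+1}\sin j\tau$. It does not involve $\psi_{m+1}^j$, since $\sin jk\pi=0$. Using
\[\int_0^{k\pi}\sin j(k\pi-\zeta)\,\sin j\zeta\,d\zeta=-\frac{k\pi}2,\]
we find that it vanishes exactly when
\begin{equation}\label{solv}
(\Delta_y-j^2V)\psi_m^j-1_{j=1}\,\gamma_mV_+\psi=F_m^j.
\end{equation}
Here $F_m^j$ is determined by the $\psi_i^{j'}$ and $\gamma_i$ with $i<m$, and it vanishes for $j>m+1$. For $m=0$ we have $F_0^1=0$ and $\gamma_0=0$, and we take $\psi_0^1=\psi$. For $1\le m\le M$, we choose $\gamma_m$ so that $F_m^1+\gamma_mV_+\psi$ is orthogonal to $\psi$. Then Lemma \ref{lemV} allows us to solve \eqref{solv} for every $j\le m+1$, with $\psi_m^1\perp\psi$.

The factor $1/k$ in \eqref{duh} compensates for the length of the interval. By induction, the $\gamma_m$ are bounded, and the $P_m^j$ and their $\zeta$-derivatives are radial and bounded in $\mathcal S(\R^2_y)$, uniformly in $k$ and $0\le\zeta\le4k$.

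Truncate the sums at $m=M$. The errors in \eqref{Peq} and \eqref{Pbc} are then $O(\eta^M)$ in $\mathcal S(\R^2_y)$, with all derivatives. We remove the boundary error by subtracting a function that is linear in $\zeta$. Take radial $\chi_1,\chi_2\in C_0^\infty(D_n)$, with $\chi_2=1$ near $0$ and $\chi_1=1$ near the support of $\chi_2$. Set
\[h_n=\frac{\pi\eta}{2k}\,\chi_1(x')\,(V+\gamma V_+)(x'/\theta).\]
Then $\|h_n\|_{C^n}\lesssim k^{-2}\theta^{-n-2}\le k^{-1}$. Multiply $W$ by $\chi_2$, which creates errors $O(k^{-\infty})$. Now $W$ vanishes on the walls, \eqref{Wform} holds, and $\partial^\alpha\cR_0=O(k^{|\alpha|+1}\eta^M)$ for every $\alpha$.

It remains to make $\cR_0$ flat at the walls. Let $d=z(\pi-h_n-z)$. Suppose that $\cR_0=d^iq_i$ with $q_i$ smooth. Adding
\[\frac{q_i\,d^{i+2}}{(i+1)(i+2)(|\nabla d|^2+d^2)}\]
to $W$ makes $\cR_0$ divisible by $d^{i+1}$. We do this for $i=0,1,2,\dots$. For $i\le n+2$, the corrections are $O(k^C\eta^M)$ in $C^{n+4}$, with an exponent $C$ independent of $M$. For $i\ge n+3$, we cut the correction off to a region $d<\epsilon_i$ so thin that its $C^{i+1}$ norm is at most $2^{-i}\eta^M$. The series converges in $C^\infty$. Choosing $M$ so that $k^C\eta^M\le\mu^{-4n-20}$ completes the proof.
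\end{proof}

We extend $W$ by zero to $\R\times\Omega$. By \eqref{Wform}, between the walls
\begin{equation}\label{Wpm}
W_z\pm W_t=\delta\psi(x'/\theta)\cos k(t\pm z)+O(\eta\delta).
\end{equation}
Hence $|W_t|+|W_z|\le\delta(1+C\eta)$ everywhere. The linearization of \eqref{weq} at $W$ is
\[\cP=\Box-W_t\partial_z-W_z\partial_t.\]

\subsection{The pulse}
For functions on space-time we use the fixed-time norm
\[\|\phi\|_*=\sum_{|\alpha|\le2}\mu^{-4|\alpha|}\|\partial^\alpha\phi(t)\|_{L^2(\Omega)}.\]
We have $\|\phi\|_\infty\lesssim\|\phi\|_{H^1}^{1/2}\|\phi\|_{H^2}^{1/2}$ and $\|\phi\|_4\lesssim\|\phi\|_2^{1/4}\|\phi\|_{H^1}^{3/4}$. These imply
\begin{equation}\label{alg}
\|\phi\|_\infty\lesssim\mu^6\|\phi\|_*,\qquad\|\phi_1\phi_2\|_*\lesssim\mu^6\|\phi_1\|_*\|\phi_2\|_*.
\end{equation}

Let $b\in C_0^\infty(\{|\xi'|<1,\ 1<\xi_3<2\})$ be real, with $\int\xi_3b\,d\xi=2n$. Put
\[s=z-t-\frac\pi2,\qquad\omega(\xi)=\mu^2\Bigl(\sqrt{\xi_3^2+\mu^{-2}|\xi'|^2}-\xi_3\Bigr).\]
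The function
\[v_0=\mu^{-4}\im\int e^{i(\mu^3x'\cdot\xi'+\mu^4s\xi_3-\mu^2(t-T)\omega(\xi))}\,b(\xi)\,d\xi\]
solves $\Box v_0=0$ on $\R^{1+3}$. As $\mu\to\infty$, $\omega$ tends smoothly to $|\xi'|^2/2\xi_3$. For $0\le t\le T$, integration by parts in $\xi$ shows that $v_0$ is $O(\mu^{-\infty})$ in all Sobolev norms outside the tube
\begin{equation}\label{tube}
|x'|\le CT\mu^{-1},\qquad|s|\le CT\mu^{-2}.
\end{equation}
Let $v_1$ be $v_0$ cut off smoothly to the tube of twice this size, and let
\[\varrho(t)=(1+\mu^2|t-T|)^{-1}.\]
Then $\Box v_1=O(\mu^{-\infty})$. Plancherel's theorem and stationary phase in $\xi'$ give
\begin{equation}\label{v1}
\begin{gathered}
\|\partial^\alpha v_1\|_2\lesssim\mu^{4|\alpha|-9},\qquad
\|\partial^\alpha(\partial_t+\partial_z)v_1\|_2\lesssim\mu^{4|\alpha|-7},\\
\|\partial^\alpha v_1\|_\infty\lesssim\mu^{4|\alpha|-4}\varrho(t).
\end{gathered}
\end{equation}

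The support of $v_1$ lies in $\{|x'|<\theta\}$, where the walls are $z=0$ and $z=\pi$. For the next computation, we extend $W$ there from $0\le z\le\pi$ as an odd, $2\pi$-periodic function of $z$. Then $W_t$ and $W_z$ are Lipschitz. Their derivatives of order at most $3$ are bounded on each strip $j\pi<z<(j+1)\pi$, and \eqref{Wpm} persists.

Let $\sigma(t)$ be the mollification at scale $\mu^{-2}$ of $\frac12(W_z-W_t)(t,0,t+\pi/2)$. Since $k\in4\mathbb Z$, \eqref{Wpm} gives $\sigma=\frac\delta2(1+O(\eta))$. Put $a(t)=\exp(-\int_t^T\sigma)$. As $\eta\delta T\lesssim1$,
\begin{equation}\label{a}
a(t)\approx e^{-\delta(T-t)/2},\qquad a(0)\approx\mu^{-4n-10}.
\end{equation}
We compute
\begin{align*}
\cP(av_1)={}&a\Box v_1+a(2\sigma-W_z+W_t)\partial_tv_1\\
&-aW_t(\partial_t+\partial_z)v_1+(a''-a'W_z)v_1.
\end{align*}
Because $W$ is radial in $x'$, on the support of $v_1$ we have
\[|2\sigma-W_z+W_t|\lesssim|x'|^2+|s|+\mu^{-2}\lesssim T^2\mu^{-2}.\]
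Also $|\sigma^{(j)}|\lesssim\mu^{2j-2}$ for $j\ge1$. So by \eqref{v1}, the derivatives of $\cP(av_1)$ of order $j\le2$ are $O(aT^2\mu^{4j-7})$ in $L^2$ of each strip.

The operator $\cP$ commutes with the reflections in the walls. For $|x'|<\theta$ and $0\le z\le\pi$, define
\[v(t,x)=a(t)\sum_{j\in\mathbb Z}\bigl(v_1(t,x',2\pi j+z)-v_1(t,x',2\pi j-z)\bigr),\]
and let $v=0$ elsewhere in $\Omega$. At most two images contribute at any time. The function $v$ is smooth and vanishes on $\partial\Omega$. For small $t$ it vanishes near $\partial\Omega$. We have shown that
\begin{equation}\label{v}
\|v'\|_*\lesssim a\mu^{-5},\qquad
\|\partial^\alpha v\|_\infty\lesssim a\varrho\mu^{4|\alpha|-4},\qquad
\|\cP v\|_*\lesssim aT^2\mu^{-7}.
\end{equation}
At the point $(T,0,\pi/2)$, we have $v_z=2n$ and $v_t=-2n+o(1)$.

\subsection{The sharp energy estimate}
The next lemma says that solutions of the linearized equation grow no faster than the pulse.

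\begin{lemma}\label{lemSharp}
If $\phi$ is smooth with bounded support and vanishes on $\partial\Omega$, then for $0\le t\le T$
\[\frac{\|\phi'(t)\|_2}{a(t)}\lesssim\frac{\|\phi'(0)\|_2}{a(0)}+\int_0^t\frac{\|\cP\phi(t')\|_2}{a(t')}\,dt'.\]
\end{lemma}

\begin{proof}
Let $\kappa=W_z/2$ and
\[\mathcal E=\int_\Omega\Bigl(\tfrac12|\phi'|^2-\kappa\phi\phi_t+\tfrac12\kappa_t\phi^2\Bigr)dx.\]
On the support of $W$, the $L^2$ norm of $\phi$ is $O(\|\nabla\phi\|_2)$. Since $|\kappa|+|\kappa_t|\lesssim\delta k\le\eta$, it follows that $\mathcal E=(\frac12+O(\eta))\|\phi'\|_2^2$. Integration by parts gives
\begin{align*}
\frac{d\mathcal E}{dt}&=\int\Bigl(\phi_t\Box\phi-\kappa Q_0(\phi,\phi)-\kappa\phi\Box\phi+\tfrac12\phi^2\Box\kappa\Bigr)dx\\
&=\int\Bigl(W_t\phi_t\phi_z+\tfrac12W_z|\phi'|^2\Bigr)dx+O\bigl(\delta^2k\,\mathcal E+\|\cP\phi\|_2\,\mathcal E^{1/2}\bigr).
\end{align*}
Here we used $\Box\kappa=\frac12\partial_z(W_tW_z+\cR_0)=O(\delta^2k)$. The last integrand is at most $\frac12(|W_t|+|W_z|)|\phi'|^2$. Hence
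\[\frac{d\mathcal E}{dt}\le\delta(1+C\eta)\mathcal E+C\|\cP\phi\|_2\,\mathcal E^{1/2}.\]
The lemma follows from Gronwall's inequality, \eqref{a}, and $\eta\delta T\lesssim1$.
\end{proof}

\subsection{The exact solution}
Let $w$ solve \eqref{weq} with the Cauchy data of $W+v$. Near $\{0\}\times\partial\Omega$ we have $W+v=W$, and $W$ solves the equation to infinite order on the boundary. So the data are admissible. By \eqref{Wform}, \eqref{a} and \eqref{v}, they are $O(\delta k^{n+1})$ in $C^{n+2}\times C^{n+1}$.

Define $\eps$ by $T=\eps^{-1-1/n}$. Then
\[\eps\gtrsim\frac{\delta^{1-1/(n+1)}}{\log(1/\delta)},\qquad k^{n+1}\le\delta^{-2(n+1)/p}\le\delta^{-1/(2n+2)}.\]
Thus $\eps\to0$ as $k\to\infty$, and the data have size $o(\eps)$.

\medskip\noindent\textbf{\emph{Proof of (a):}}
The difference $\phi=w-W-v$ has vanishing Cauchy data and solves
\[\cP\phi=v_t\phi_z+v_z\phi_t+\phi_t\phi_z-\cR,\qquad\cR=\cR_0+\cP v-v_tv_z.\]
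By Proposition \ref{propW}, \eqref{a} and \eqref{v},
\[\|\cR\|_*\lesssim a\mu^{-5}\bigl(T^2\mu^{-2}+\varrho\bigr).\]
We also have $\int_0^T\varrho\,dt\lesssim\mu^{-2}\log\mu\lesssim\mu^{-2}T$.

Let $y(t)=\|\phi'\|_*/a(t)$. At $t=0$ we have $\phi_{tt}=-\cR$ and $\phi_{ttt}=-\cR_t+O(|\cR|)$. So $y(0)\lesssim\mu^{-9}$. Suppose that $w$ exists and that
\begin{equation}\label{yboot}
y\le T^4\mu^{-7}
\end{equation}
on $[0,T']$, where $T'\le T$. By \eqref{alg} and \eqref{v},
\[\|\cP\phi\|_*\lesssim(\varrho+T^4\mu^{-1})\|\phi'\|_*+\|\cR\|_*.\]
In particular $\|\Box\phi\|_*\lesssim\|\phi'\|_*+a\mu^{-5}$. Elliptic regularity gives
\[\|\phi'\|_*\lesssim\sum_{j\le2}\mu^{-4j}\|\partial_t^j\phi'\|_2+\mu^{-4}\|\Box\phi\|_*,\]
and after absorption the last term may be replaced by $a\mu^{-9}$. For $j\le2$, we have $\mu^{-4j}\|[\cP,\partial_t^j]\phi\|_2\lesssim\mu^{-4}\|\phi'\|_*$. Applying Lemma \ref{lemSharp} to $\partial_t^j\phi$, we obtain
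\[y(t)\lesssim T^3\mu^{-7}+\int_0^t\bigl(\varrho+T^4\mu^{-1}\bigr)\,y\,dt'.\]
The integral of $\varrho+T^4\mu^{-1}$ over $[0,T]$ tends to $0$ as $k\to\infty$. Hence $y\lesssim T^3\mu^{-7}$, which improves \eqref{yboot}.

By \eqref{alg}, $\|\phi'\|_\infty\lesssim T^4/\mu=o(1)$. A smooth solution of the semilinear equation \eqref{weq} continues while $w'$ is bounded. So $w$ exists on $[0,T]$, and
\begin{equation}\label{final}
w_z=2n+o(1),\qquad w_t=-2n+o(1)\qquad\text{at }(T,0,\pi/2).
\end{equation}
This proves (a).

\medskip\noindent\textbf{\emph{Proof of (b):}}
Let $T_*\in(0,T)$ be the first time at which $\max_xw_z=1$. For $t<T_*$, consider
\[\Psi_t(x)=(x',\,z-w(t,x)).\]
This map has positive Jacobian and fixes $\partial\Omega$ and all distant points. It is increasing on each vertical segment in $\Omega$. So it is a diffeomorphism of $\overline\Omega$. Define $u$ by $u(t,\Psi_t(x))=w(t,x)$. Then $u$ vanishes on $\partial\Omega$. Put $I=1+u_z$. At corresponding points, the chain rule gives
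\begin{gather*}
I=\frac1{1-w_z},\qquad w'=\frac{u'}I,\\
\Box w=\frac{I^2\Box u-2IQ_0(u,u_z)+Q_0(u,u)u_{zz}}{I^3}.
\end{gather*}
Thus $u$ is a smooth solution of \eqref{ueq} on $[0,T_*)$. In particular its data are compatible. They are supported between the walls, and they have size $o(\eps)$ in $C^n\times C^{n-1}$.

Along $u$, the principal part of \eqref{ueq} is a positive multiple of that of $\Box$ in the new coordinates. The equation is therefore hyperbolic with timelike boundary, and $u$ is the unique smooth solution with these data. Finally, $\max_xu_z\to\infty$ as $t\uparrow T_*$. Taking $k$ sufficiently large for each $n$ completes the proof of Theorem \ref{thm3}.\qed

\begin{remark}\label{remsys}
The function $w_t$ solves the linearization of \eqref{weq} at $w$. Hence, with Nirenberg's substitution $u=-\log(1+w_t)$, the pair $(w,u)$ solves the Dirichlet problem for the quadratic semilinear system
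\[\Box w=w_tw_z,\qquad\Box u=Q_0(u,u)+w_tu_z+w_zu_t.\]
Its data have size $o(\eps)$ in $H^n\times H^{n-1}$. By \eqref{final}, $u$ becomes unbounded before time $\eps^{-1-1/n}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} V. M. Babi\v c and V. S. Buldyrev. Short-wavelength diffraction theory. Springer-Verlag, Berlin, 1991.

\bibitem{BCPS} G. Benomio, A. C\'ardenas-Avenda\~no, F. Pretorius, and A. Sullivan: {\em On turbulence for spacetimes with stable trapping}. arXiv:2411.17445.

\bibitem{Burq} N. Burq: {\em D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}. Acta Math. {\bf 180} (1998), 1--29.

\bibitem{Burq2} N. Burq: {\em Lower bounds for shape resonances widths of long range Schr\"odinger operators}. Amer. J. Math. {\bf 124} (2002), 677--735.

\bibitem{CV} F. Cardoso and G. Vodev: {\em Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}. Ann. Henri Poincar\'e {\bf 3} (2002), 673--691.

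\bibitem{CSGS} S. N. Chandler-Wilde, E. A. Spence, A. Gibbs, and V. P. Smyshlyaev: {\em High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis}. SIAM J. Math. Anal. {\bf 52} (2020), 845--893.

\bibitem{CPR} F. Colombini, V. Petkov, and J. Rauch: {\em Exponential growth for the wave equation with compact time-periodic positive potential}. Comm. Pure Appl. Math. {\bf 62} (2009), 565--582.

\bibitem{DHY} B. Ding, F. Hou, and H. Yin: {\em The sharp lifespan of small data smooth solutions to 2-D quadratic quasilinear wave equations in exterior domains}. arXiv:2606.13996.

\bibitem{DMSZ} Y. Du, J. Metcalfe, C. D. Sogge, and Y. Zhou: {\em Concerning the Strauss conjecture and almost global existence for nonlinear Dirichlet-wave equations in 4-dimensions}. Comm. Partial Differential Equations {\bf 33} (2008), 1487--1506.

\bibitem{DZ} Y. Du and Y. Zhou: {\em The life span for nonlinear wave equation outside of star-shaped obstacle in three space dimensions}. Comm. Partial Differential Equations {\bf 33} (2008), 1455--1486.

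\bibitem{DyZw} S. Dyatlov and M. Zworski. Mathematical theory of scattering resonances. Amer. Math. Soc., Providence, RI, 2019.

\bibitem{Grenier} E. Grenier: {\em On the nonlinear instability of Euler and Prandtl equations}. Comm. Pure Appl. Math. {\bf 53} (2000), 1067--1091.

\bibitem{HM} J. Helms and J. Metcalfe: {\em The lifespan for 3-dimensional quasilinear wave equations in exterior domains}. arXiv:1204.4689.

\bibitem{HM2} J. Helms and J. Metcalfe: {\em Almost global existence for 4-dimensional quasilinear wave equations in exterior domains}. arXiv:1402.4873.

\bibitem{Ikawa} M. Ikawa: {\em Decay of solutions of the wave equation in the exterior of several convex bodies}. Ann. Inst. Fourier (Grenoble) {\bf 38} (1988), 113--146.

\bibitem{JK} F. John and S. Klainerman: {\em Almost global existence to nonlinear wave equations in three space dimensions}. Comm. Pure Appl. Math. {\bf 37} (1984), 443--455.

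\bibitem{KK} S. Katayama and H. Kubo: {\em Lower bound of the lifespan of solutions to semilinear wave equations in an exterior domain}. arXiv:1009.1188.

\bibitem{Kato} T. Kato: {\em Wave operators and similarity for some non-selfadjoint operators}. Math. Ann. {\bf 162} (1966), 258--279.

\bibitem{KSS} M. Keel, H. F. Smith, and C. D. Sogge: {\em Almost global existence for some semilinear wave equations}. J. Anal. Math. {\bf 87} (2002), 265--279.

\bibitem{KSS2} M. Keel, H. F. Smith, and C. D. Sogge: {\em Global existence for a quasilinear wave equation outside of star-shaped domains}. J. Funct. Anal. {\bf 189} (2002), 155--226.

\bibitem{LP} P. D. Lax and R. S. Phillips. Scattering theory. Academic Press, New York, 1967.

\bibitem{Lindblad} H. Lindblad: {\em On the lifespan of solutions of nonlinear wave equations with small initial data}. Comm. Pure Appl. Math. {\bf 43} (1990), 445--472.

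\bibitem{MS3} J. Metcalfe and C. D. Sogge: {\em Hyperbolic trapped rays and global existence of quasilinear wave equations}. Invent. Math. {\bf 159} (2005), 75--117.

\bibitem{MS} J. Metcalfe and C. D. Sogge: {\em Long time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}. SIAM J. Math. Anal. {\bf 38} (2006), 188--209.

\bibitem{NY} T. Nishitani and K. Yagdjian: {\em Parametric resonance in wave maps}. arXiv:1104.2883.

\bibitem{PTV} F. Planchon, N. Tzvetkov, and N. Visciglia: {\em On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}. Anal. PDE {\bf 10} (2017), 1123--1147.

\bibitem{Sterb} J. Sterbenz: {\em Angular regularity and Strichartz estimates for the wave equation}, with an appendix by I. Rodnianski. Int. Math. Res. Not. {\bf 2005}, 187--231.

\bibitem{Watson} G. N. Watson. A treatise on the theory of Bessel functions, 2nd edition. Cambridge University Press, 1944.

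\bibitem{ZZ} D. Zha and Y. Zhou: {\em Lifespan of classical solutions to quasilinear wave equations outside of a star-shaped obstacle in four space dimensions}. arXiv:1503.02113.

\bibitem{ZH} Y. Zhou and W. Han: {\em Blow-up of solutions to semilinear wave equations with variable coefficients and boundary}. J. Math. Anal. Appl. {\bf 374} (2011), 585--601.

\end{thebibliography}
\end{document}
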